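\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Stability of Restricted Tangent Bundles in Small Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when the tangent bundle of $\PP^N$ stays stable on a smooth nondegenerate subvariety $X$ of dimension $n\geq 2$. If $N\leq 2n$, we prove that the restriction is always slope stable with respect to an explicit movable curve class, built from the secant lines of $X$. The range is optimal: every smooth $n$-fold has an embedding in $\PP^{2n+1}$ for which the restriction is unstable with respect to all movable classes. In codimension two and characteristic zero we prove stability with respect to the hyperplane class, and we find the largest slope of a subsheaf of smaller rank. In particular, the tangent bundle of $\PP^4$ is stable on every smooth nondegenerate complex surface.
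\end{abstract}

\maketitle

\section*{Introduction}

Ein and Lazarsfeld prove in \cite{EL} that the tangent bundle of projective space restricts to a stable bundle on a linearly normal curve of genus $g\geq1$ and degree at least $2g+1$. In higher dimension, Flenner \cite{Fl} proves semistability for Veronese embeddings, and Camere \cite{Ca} proves stability for linearly normal K3 surfaces and for linearly normal abelian surfaces of degree at least $14$. For sufficiently positive complete linear series, stability is due to Ein, Lazarsfeld and Mustopa \cite{ELM} on surfaces and to Rekuski \cite{Re} in general. Here we consider the opposite situation, that of an arbitrary smooth $n$-fold $X\subset\PP^N$ of small codimension. If $N\leq 2n-2$ and the ground field is $\mathbb C$, stability is immediate from the Barth--Larsen theorem \cite{La}, by which the hyperplane class generates the Picard group. For $N=2n-1$ and $N=2n$ the Picard group can be large, and we know of no earlier general result, even for surfaces in $\PP^4$. The closest work concerns surfaces in the Grassmannian of lines in $\PP^3$, where Dolgachev and Reider \cite{DR} conjectured the semistability of the restricted universal bundle, and Arrondo and Cobo \cite{AC} verified it in degree at most $10$. We prove a stability theorem for projective space in the whole range $N\leq 2n$, with no condition on the degree or the Picard group.

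The first section sets up the problem. Up to dualizing and twisting, the restricted tangent bundle is the bundle $\cM$ of linear forms vanishing at a variable point of $X$. A subsheaf of $\cM$ is thus a moving space of linear forms, and we attach to it an index which measures how much two general members differ. We describe the subsheaves of index one and bound the degree of those whose rank exceeds the codimension.

Section two contains the main estimate. A subsheaf of index $j$ gives a divisor on $X\times X$ with multiplicity at least $j$ along the diagonal. Intersecting it with one-parameter families of secant lines, we bound the first Chern class of the subsheaf by the number of tangent lines in each family (proposition 2.5). For a pencil on a curve, this is the classical argument behind the Castelnuovo--Severi inequality.

In section three we assume $N\leq 2n$. The self-intersection formula then forces one of these families to contain as many tangent lines as its degree on $X$. We deduce that $\cM$ is semistable for the resulting curve class, and stable after an explicit perturbation of it (theorem 3.4). This holds in every characteristic.

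Section four treats codimension two in characteristic zero. With the help of Halphen's bound for space curves, we show that a subsheaf of $\cM$ of rank $r<N$ has degree at most $-\min\{r,3\}\,d/3$, where $d=\deg X$ (theorem 4.5). Hence $\cM$ is stable for the hyperplane class, and among subsheaves of smaller rank the largest slope comes from projection from a point. We end with examples showing that the bounds are attained, and that neither smoothness nor the condition $N\leq 2n$ can be dropped.

One case is left open. If $X$ has codimension at least three, Picard number at least two, and $N=2n-1$ or $N=2n$, we obtain stability for the classes of theorem 3.4 but do not decide it for the hyperplane class (remark 3.6).

\section{Subsheaves of the Restricted Cotangent Bundle}

Here we fix notation, recall stability with respect to a curve class, and prove two elementary facts about subsheaves. The ground field is algebraically closed. Its characteristic is arbitrary until section four.

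\begin{notation}
Throughout, $X\subset\PP^N$ is a smooth irreducible variety, contained in no hyperplane, of dimension $n\geq 2$, codimension $c\geq 1$ and degree $d$. Thus $d\geq c+1$. We write $H$ for the hyperplane class and $V=H^0(\cO_{\PP^N}(1))$. The bundle $\cM=\Omega_{\PP^N}(1)|_X$ sits in the exact sequence
$$0\to\cM\to V\otimes\cO_X\to\cO_X(1)\to 0 .$$
It has rank $N$ and first Chern class $-H$. Its fibre $\cM_y\subset V$ consists of the linear forms vanishing at $y$.
\end{notation}

\begin{definition}
A nonzero real numerical class $\gamma$ of curves on $X$ is \emph{movable} if $D\cdot\gamma\geq0$ for every effective divisor $D$. A vector bundle $\cE$ is \emph{$\gamma$-stable} if
$$\frac{c_1(\cF)\cdot\gamma}{\operatorname{rk}\cF}<\frac{c_1(\cE)\cdot\gamma}{\operatorname{rk}\cE}$$
for all subsheaves $\cF$ with $0<\operatorname{rk}\cF<\operatorname{rk}\cE$. It is \emph{$\gamma$-semistable} if the weak inequality holds. For $\gamma=H^{n-1}$ we say \emph{$H$-stable}.
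\end{definition}

\begin{remark}
We refer to \cite{BDPP} for movable classes and to \cite{GKP} for the corresponding theory of stability. It suffices to test saturated subsheaves. Stability is unchanged by dualizing and by twisting with a line bundle, so $T_{\PP^N}|_X$ is $\gamma$-stable if and only if $\cM$ is.
\end{remark}

Let $\cF\subset\cM$ be saturated of rank $r$, with $0<r<N$. Then $\cF$ is also saturated in $V\otimes\cO_X$. It is therefore a subbundle over an open set $U$ whose complement has codimension at least two. For $y\in U$ we get an $r$-dimensional subspace $\cF_y\subset\cM_y\subset V$.

\begin{definition}
For such a subsheaf we put $B(\cF)=-c_1(\cF)$ and $e(\cF)=B(\cF)\cdot H^{n-1}$. The \emph{index} of $\cF$ is
$$j(\cF)=r-\dim(\cF_y\cap\cF_z),$$
where $(y,z)\in U\times U$ is general. When $\cF$ is understood we write $B$, $e$ and $j$.
\end{definition}

The class $B$ is effective. Indeed, $\cO(B)$ is generated over $U$ by $\Lambda^rV^\vee$, and these sections extend to $X$.

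\begin{proposition}
We always have $j\geq1$. If $j=1$ and $r\geq 2$, then $B=H-D$, where $D$ is an effective divisor contained as a scheme in a linear space of dimension $N-r-1$. In this case
\begin{enumerate}
\item if $r>c$, then $B=H$;
\item if $r=c$, then $e\geq d-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
A linear form lying in every $\cF_y$ vanishes on $X$, hence is zero. In particular $\cF_y$ is not constant, and $j\geq1$.

Suppose that $j=1$ and $r\geq2$. By semicontinuity, any two of the spaces $\cF_y$ meet in dimension at least $r-1$. Choose two distinct ones $F'$ and $F''$. Put $I=F'\cap F''$ and $V'=F'+F''$, of dimensions $r-1$ and $r+1$. If $\cF_y\not\subset V'$, then $\cF_y\cap F'$ and $\cF_y\cap F''$ are hyperplanes of $\cF_y$ which do not span it. They are therefore equal, and so $I\subset\cF_y$.

Thus $U$ is the union of the closed sets $\{y:\cF_y\subset V'\}$ and $\{y:I\subset\cF_y\}$. The second is a proper subset because $I\neq0$, so the first is all of $U$. It follows that $\cF$ lies in the kernel of $V'\otimes\cO_X\to\cO_X(1)$. Both sheaves are saturated of rank $r$, so they coincide. Hence $B=H-D$, where $D$ is the fixed divisor of the linear system $V'$.

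This divisor is a subscheme of the linear space defined by $V'$, which has dimension $N-r-1$. If $r>c$ this dimension is less than $n-1$, so $D=0$. If $r=c$ it equals $n-1$, so $\deg D\leq1$.
\end{proof}

The next proof uses the trivial subbundle that $\cM$ acquires on a curve section. A related restriction argument appears in \cite{ELM}.

\begin{proposition}
If $r>c$, then $e\geq d$.
\end{proposition}

\begin{proof}
Consider the pairs $(y,A)$, where $y\in X$ and $A\subset\cM_y$ has dimension $n-1$. They form an irreducible variety which dominates the Grassmannian of $(n-1)$-dimensional subspaces of $V$. For a general pair, the forms in $A$ cut out a smooth irreducible curve $C\subset U$ through $y$. Moreover $\cF_y+A=\cM_y$, because $r+n-1\geq N$.

Choose $A'\subset A$ complementary to $\cF_y$ in $\cM_y$. The forms in $A'$ vanish on $C$, so we get a map
$$\cF|_C\oplus(A'\otimes\cO_C)\to\cM|_C$$
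between bundles of the same rank, which is an isomorphism at $y$. Comparing degrees gives $-e\leq-d$.
\end{proof}

\section{Families of Secant Lines}

We now compare a subsheaf at two points of $X$ and let the two points move in a family of secant lines. The intersection numbers we need are those of the classical double point formulas (see \cite{Jo} and \cite[\S9.3]{Fu}). We include the short computation.

\begin{notation}
Let $P$ be the blowup of $X\times X$ along the diagonal $\Delta$. Let $E$ be the exceptional divisor and $p_1,p_2:P\to X$ the projections. A subscript $1$ or $2$ on a sheaf or a divisor class of $X$ denotes its pullback from the corresponding factor.

On $X\times X$, evaluation at the second point is a map $\cM_1\to\cO(H_2)$ whose zero scheme is $\Delta$. On $P$ it gives a surjection $\cM_1\to\cO(H_2-E)$. Dividing $V\otimes\cO_P$ by the kernel, we obtain a globally generated bundle $\cE$ of rank two, with an exact sequence
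$$0\to\cO(H_2-E)\to\cE\to\cO(H_1)\to0 .$$
The associated morphism from $P$ to the Grassmannian of lines sends two distinct points to the line joining them. In particular, $\cE$ is invariant under the involution which exchanges the factors. We write $h=H_1$ and $u=H_2-E$ for its Chern roots.
\end{notation}

\begin{proposition}
If $\cF\subset\cM$ is saturated of index $j$, then $B_1+B_2-jE$ is linearly equivalent to an effective divisor on $P$.
\end{proposition}

\begin{proof}
Over $U$, let $\cQ=(V\otimes\cO)/\cF$. This is a bundle of rank $q=N+1-r$ with determinant $\cO(B)$. On $U\times U$, the natural map $\varphi:\cF_1\to\cQ_2$ has generic rank $j$ and vanishes on the diagonal. Hence $\Lambda^j\varphi$ is nonzero, and its local matrix entries lie in $\cI_\Delta^j$.

The bundle $\Lambda^j\cF\cong\Lambda^{r-j}\cF^\vee\otimes\cO(-B)$ is a quotient of $\Lambda^{r-j}V^\vee\otimes\cO(-B)$. The bundle $\Lambda^j\cQ\cong\Lambda^{q-j}\cQ^\vee\otimes\cO(B)$ is a subbundle of $\Lambda^{q-j}V^\vee\otimes\cO(B)$. Therefore the composite
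$$\Lambda^{r-j}V^\vee\otimes\cO(-B_1)\twoheadrightarrow\Lambda^j\cF_1\to\Lambda^j\cQ_2\hookrightarrow\Lambda^{q-j}V^\vee\otimes\cO(B_2)$$
is nonzero. One of its matrix entries is a nonzero section of $\cI_\Delta^j(B_1+B_2)$ over $U\times U$. The complement of $U\times U$ has codimension at least two, so this section extends to a section of $\cO(B_1+B_2)$ on $X\times X$. Its pullback to $P$ vanishes to order at least $j$ along $E$.
\end{proof}

\begin{definition}
Let $\cN$ be the normal bundle of $X$ in $\PP^N$, and put $z_k=c_k(\cN(-1))$. For $1\leq m\leq n$ we define a number and a curve class on $X$ by
$$\nu_m=z_m\cdot H^{n-m},\qquad \alpha_m=(d-1)H^{n-1}-\sum_{k=1}^{m-1}z_kH^{n-1-k},$$
and a curve class on $P$ by
$$\Gamma_m=(hu)^{n-m}\sum_{a+b=2m-1}h^au^b .$$
\end{definition}

The class $\Gamma_m$ is the pullback of a Schubert class. It describes the secant lines which lie in $n-m$ general hyperplanes and meet a general linear space of codimension $2m$.

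\begin{lemma}
For $1\leq m\leq n$ the following hold.
\begin{enumerate}
\item $Z\cdot\Gamma_m\geq0$ for every effective divisor $Z$ on $P$.
\item $E\cdot\Gamma_m=\nu_m$.
\item $p_{1*}\Gamma_m=p_{2*}\Gamma_m=\alpha_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $\Gamma_m$ is a Schur polynomial in the Chern classes of the globally generated bundle $\cE$. Such a class has nonnegative degree on every subvariety of the appropriate dimension \cite[example 12.1.7]{Fu}. This proves (1).

The divisor $E$ is the bundle of lines in $T_X(-1)$, and $u|_E$ is its class $\cO(1)$. Both $H_1$ and $H_2$ restrict on $E$ to the pullback of $H$. The normal sequence and the Euler sequence give
$$c(T_X(-1))^{-1}=c(\cN(-1))\,(1-H).$$
Hence $(u|_E)^{n-1+i}$ pushes forward to $z_i-Hz_{i-1}$ on $X$, where $z_i=0$ for $i<0$. In $\Gamma_m$ the exponent of $u$ runs from $n-m$ to $n-1+m$, so
$$E\cdot\Gamma_m=\sum_{i=0}^m(z_i-Hz_{i-1})H^{n-i}=z_mH^{n-m}.$$
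This proves (2).

For (3), the relation $H_2-u=E$ gives
$$u^{n+k}=H_2^{n+k}-E\sum_{a+b=n+k-1}H_2^au^b\qquad(k\geq0).$$
Under $p_1$, the product of $E$ with the sum pushes forward to
$$\sum_{i=0}^kH^{k-i}(z_i-Hz_{i-1})=z_k .$$
Therefore $p_{1*}u^n=(d-1)[X]$, and $p_{1*}u^{n+k}=-z_k$ for $k\geq1$. Lower powers of $u$ push forward to zero. The projection formula now gives $p_{1*}\Gamma_m=\alpha_m$. Since $\cE$ is invariant under the exchange of factors, so is $\Gamma_m$, and the same formula holds for $p_2$.
\end{proof}

\begin{proposition}
For $1\leq m\leq n$, we have $\nu_m\geq0$, and $\alpha_m$ is nonnegative on effective divisors. If $\cF\subset\cM$ is saturated of index $j$, then
$$2\,B\cdot\alpha_m\geq j\,\nu_m .$$
\end{proposition}

\begin{proof}
Apply lemma 2.4 to $E$, to the pullback of an effective divisor on $X$, and to the divisor of proposition 2.2.
\end{proof}

\section{Subvarieties with $N\leq 2n$}

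So far the codimension has been arbitrary. In this section we assume $N\leq2n$, that is, $c\leq n$. This assumption determines the sum of the numbers $\nu_m$, which makes proposition 2.5 strong enough to give stability.

\begin{lemma}
We have $\nu_1+\dots+\nu_c=d(d-1)$. Consequently
$$H\cdot\alpha_m=\nu_m+\dots+\nu_c\qquad(1\leq m\leq c).$$
\end{lemma}

\begin{proof}
The self-intersection formula \cite[corollary 6.3]{Fu} gives $c_c(\cN)=dH^c$. On the other hand $c_c(\cN)=\sum_{k=0}^cz_kH^{c-k}$. Since $c\leq n$, we may multiply by $H^{n-c}$, and we obtain $d^2=d+\nu_1+\dots+\nu_c$. The second formula follows from the definition of $\alpha_m$.
\end{proof}

\begin{definition}
Let $m\leq c$ be the largest integer with $\nu_m>0$; it exists by lemma 3.1. The \emph{secant class} of $X$ is $\alpha=(d/\nu_m)\,\alpha_m$.
\end{definition}

By proposition 2.5 and lemma 3.1, the class $\alpha$ is movable and $H\cdot\alpha=d$. For a surface in $\PP^4$, it is proportional to the class of the double curve of a general projection to $\PP^3$.

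\begin{proposition}
If $\cF\subset\cM$ is saturated of index $j$, then
$$B\cdot\alpha\geq\frac{jd}{2}\qquad\text{and}\qquad e\geq\frac{jd}{2c}.$$
\end{proposition}

\begin{proof}
The first inequality is proposition 2.5 for the integer $m$ of definition 3.2.

For the second, note that $\cN(-1)$ is globally generated, being a quotient of $T_{\PP^N}(-1)|_X$. Since $B$ is effective, we have $B\cdot z_kH^{n-1-k}\geq0$ for all $k$. Thus for $1\leq m\leq c$,
$$2(d-1)e\geq2\,B\cdot\alpha_m\geq j\nu_m .$$
Adding these inequalities and using lemma 3.1, we get $2c(d-1)e\geq jd(d-1)$.
\end{proof}

\begin{theorem}
Let $X\subset\PP^N$ be a smooth irreducible nondegenerate variety of dimension $n\geq2$, with $n<N\leq2n$, and let $\alpha$ be its secant class. Then $T_{\PP^N}|_X$ is stable with respect to the movable class
$$\gamma=(1-t)\,\alpha+t\,H^{n-1}$$
for every $t$ with $0<t\leq 1/(2n)$. It is semistable with respect to $\alpha$.
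\end{theorem}

\begin{proof}
Let $\cF\subset\cM$ be saturated of rank $r$, with $0<r<N$. Since $H\cdot\gamma=d$, we must prove that $B\cdot\gamma>rd/N$. By proposition 3.3 we have $e>0$ and $B\cdot\alpha\geq jd/2\geq d/2$. There are three cases.

Suppose first that $r>c$, so that $r\geq2$. Then $e\geq d$ by proposition 1.6. We also have $B\cdot\alpha\geq d$. For $j\geq2$ this is proposition 3.3, and for $j=1$ we have $B=H$ by proposition 1.5. Hence $B\cdot\gamma\geq d>rd/N$.

Suppose next that $2r<N$. Since $N\leq 2n$,
$$\frac rN\leq\frac12\Bigl(1-\frac1N\Bigr)\leq\frac12\Bigl(1-\frac1{2n}\Bigr)\leq\frac{1-t}{2}.$$
Hence $B\cdot\gamma\geq(1-t)d/2+te>rd/N$.

In the remaining case $N\leq2r\leq2c\leq N$, so $r=c=n$, and we need $B\cdot\gamma>d/2$. If $j\geq2$, then $B\cdot\gamma>(1-t)d>d/2$. If $j=1$, then proposition 1.5 applies because $r=n\geq2$, and it gives $e\geq d-1$. As $d\geq c+1\geq3$, we have $e>d/2$. Together with $B\cdot\alpha\geq d/2$, this gives $B\cdot\gamma>d/2$.

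Letting $t$ tend to $0$ gives the last statement.
\end{proof}

\begin{corollary}
If in addition $X$ has Picard number one, then $T_{\PP^N}|_X$ is $H$-stable.
\end{corollary}

\begin{proof}
In this case $\alpha$ and $H^{n-1}$ are numerically equal.
\end{proof}

\begin{remark}
For arbitrary Picard number, propositions 1.6 and 3.3 show that a saturated subsheaf which violates the $H$-semistability of $\cM$ must satisfy $j<r\leq c$. For $c\leq2$ no such subsheaf exists, since the only possibility is $j=1$, $r=c=2$, and then $e\geq d-1$ by proposition 1.5. We have not excluded such subsheaves when $c\geq3$ and $n$ equals $c$ or $c+1$.
\end{remark}

\section{Subvarieties of Codimension Two}

For $c=2$ we can compare the secant class with the hyperplane class closely enough to get sharp bounds. The comparison is made on a surface section. From now on the characteristic is zero. We begin by recalling two classical theorems.

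\begin{theorem}
Let $C\subset\PP^3$ be an integral curve of degree $d$ and arithmetic genus $\pi$, lying on no surface of degree less than $s$. If $d>s(s-1)$, then
$$2\pi-2\leq\frac{d^2}{s}+d(s-4).$$
\end{theorem}

\begin{proof}
This is Halphen's bound, proved by Gruson and Peskine \cite{GP} and by Harris \cite{Hs}. See also \cite[theorem 1.1]{MS}.
\end{proof}

\begin{theorem}
Let $S\subset\PP^4$ be a smooth irreducible surface of degree $d>s^2$. If the general hyperplane section of $S$ lies on a surface of degree $s$, then $S$ lies on a hypersurface of degree $s$.
\end{theorem}

\begin{proof}
This is Roth's lifting theorem \cite{Ro}; see also \cite{MR}.
\end{proof}

The next lemma is also classical. We prove it by the Chern class argument used by Ellingsrud and Peskine \cite{EP}. For a smooth surface $S\subset\PP^4$, we write $K$ for the canonical class and $\pi$ for the sectional genus. Thus $H\cdot K=2\pi-2-d$, $c_1(\cN)=K+5H$ and $c_2(\cN)=d^2$.

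\begin{lemma}
Let $S\subset\PP^4$ be a smooth irreducible nondegenerate surface lying on a quadric. Then for some $k\geq2$ one of the following holds.
\begin{enumerate}
\item $d=2k$ and $K=(k-3)H$.
\item $d=2k-1$, $\pi=(k-1)(k-2)$, and $K-(k-4)H$ is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
The quadric has rank at least three. We claim that a general hyperplane section $C$ of $S$ is either a complete intersection of type $(2,k)$, or is linked to a line by one. If the rank is three, then $C$ is a smooth curve on a quadric cone, and the claim is standard (see \cite[V, exercise 2.9]{Ha}).

If the rank is at least four, then $C$ has some type $(a,b)$ on a smooth quadric surface, so that $d=a+b$ and $H\cdot K=2ab-3d$. The equation of the quadric gives a section of $\cN^\vee(2)$ whose zero scheme is cut out on $S$ by the partial derivatives. This scheme is empty or a reduced point. Hence
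$$1\geq c_2(\cN^\vee(2))=d^2-2(H\cdot K+5d)+4d=(a-b)^2,$$
and the claim follows.

In particular $C$ is arithmetically Cohen--Macaulay. Therefore so is $S$, with the same graded Betti numbers. If $d=2k$, then $S$ is a complete intersection and (1) holds. If $d=2k-1$, then $\pi=(k-1)(k-2)$ and there is a resolution
$$0\to\cO(-k-1)^2\to\cO(-2)\oplus\cO(-k)^2\to\cI_S\to0 .$$
Dualizing it shows that $\omega_S$ is a quotient of $\cO(k-4)^2$, which gives (2).
\end{proof}

\begin{proposition}
Let $S\subset\PP^4$ be a smooth irreducible nondegenerate surface of degree $d$, and put $\delta=(d-4)H-K$. Then there is a number $\lambda>0$ such that
$$\lambda H-\delta\ \text{ is nef}\qquad\text{and}\qquad H\cdot\delta\geq\tfrac23\lambda d .$$
\end{proposition}

\begin{proof}
Note that $H\cdot\delta=d(d-3)-(2\pi-2)$.

Suppose first that $K+H$ is not nef. By the cone theorem there is an extremal rational curve $\ell$ with $-K\cdot\ell>H\cdot\ell\geq1$. The classification of extremal rays on surfaces \cite[theorem 2.1]{Mo} leaves two possibilities: either $(S,H)=(\PP^2,\cO(2))$, or $S$ is a $\PP^1$-bundle whose fibres $F$ are lines. In the first case $\delta=\frac32H$, and we take $\lambda=\frac32$.

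In the second case the base has genus $\pi$, so $K^2=8(1-\pi)$ and $\chi(\cO_S)=1-\pi$. The double point formula
$$d^2-10d-5H\cdot K-2K^2+12\chi(\cO_S)=0$$
(see \cite[appendix A, 4.1.3]{Ha}) becomes $2\pi-2=d(d-5)/3$. Thus $H\cdot\delta=\frac23d(d-2)$. We take $\lambda=d-2$. Then $\lambda H-\delta=K+2H$ is numerically equal to $(2\pi-2+d)F$, which is nef.

Now suppose that $K+H$ is nef. Then $\pi\geq1$, so $d\geq4$. If $2\pi-2\leq d(d-3)/3$, we take $\lambda=d-3$. Then $\lambda H-\delta=K+H$, and $H\cdot\delta\geq\frac23d(d-3)$ as required.

Finally, suppose that $2\pi-2>d(d-3)/3$. Apply theorem 4.1 to a general hyperplane section. With $s=2$ it gives $2\pi-2\leq d^2/2-2d$, which forces $d>6$. With $s=3$ it then shows that the section lies on a quadric. By theorem 4.2 so does $S$, and lemma 4.3 applies. We take $\lambda=k-1$. If $d=2k$, then $\delta=\lambda H$. If $d=2k-1$, then $\lambda H-\delta=K-(k-4)H$ is nef, and
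$$H\cdot\delta=2(k-1)^2=\lambda(d-1)\geq\tfrac23\lambda d .\qedhere$$
\end{proof}

\begin{theorem}
Let $X\subset\PP^N$, $N\geq4$, be a smooth irreducible nondegenerate variety of codimension two and degree $d$, in characteristic zero. Then every subsheaf $\cF\subset\Omega_{\PP^N}(1)|_X$ of rank $r$, with $0<r<N$, satisfies
$$c_1(\cF)\cdot H^{n-1}\leq-\frac{\min\{r,3\}}{3}\,d .$$
The largest slope of such a subsheaf is exactly $-d/(N-1)$. In particular, $T_{\PP^N}|_X$ is $H$-stable.
\end{theorem}

\begin{proof}
We may assume that $\cF$ is saturated. For $r\geq3$ the inequality is proposition 1.6. If $r=2$ and $j=1$, then proposition 1.5 gives $e\geq d-1\geq2d/3$. In the remaining cases $j=r$, so it is enough to prove that $e\geq jd/3$.

Let $S\subset\PP^4$ be a general surface section of $X$, or $X$ itself if $n=2$. It is smooth, irreducible and nondegenerate, and $B|_S$ is effective. Its normal bundle is $\cN|_S$, so $z_1|_S=K+3H$. It follows that $\alpha_2=((d-1)H-z_1)H^{n-2}$ is the pushforward of the class $\delta=(d-4)H-K$ on $S$. By lemma 3.1 we have $\nu_2=H\cdot\delta$. With $\lambda$ as in proposition 4.4, proposition 2.5 gives
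$$2\lambda e\;\geq\;2\,B|_S\cdot\delta\;\geq\;j\,H\cdot\delta\;\geq\;\tfrac23\,j\lambda d .$$
Hence $e\geq jd/3$.

The slope of $\cF$ is therefore at most $-d/\max\{r,3\}\leq-d/(N-1)$. To see that this value is attained, let $V'\subset V$ be the space of forms vanishing at a point outside $X$. The kernel of $V'\otimes\cO_X\to\cO_X(1)$ is a subbundle of $\cM$ of rank $N-1$ and degree $-d$. Since $\cM$ has slope $-d/N>-d/(N-1)$, it is $H$-stable.
\end{proof}

\begin{example}
For $r\geq3$, the bound of theorem 4.5 is attained on every $X$, by the kernel of $V'\otimes\cO_X\to\cO_X(1)$ for a general $V'$ of dimension $r+1$. For $r=1,2$ it is attained on the cubic scroll in $\PP^4$. If $F$ is the class of a ruling, the linear forms vanishing on the ruling through a variable point form a subbundle $\cO(-F)^3\subset\cM$. Its summand $\cO(-F)^r$ has degree $-r=-rd/3$.

The same surface shows that the perturbation in theorem 3.4 is needed. Write it as the blowup of $\PP^2$ at a point, and let $L$ be the pullback of a line. Then $H=L+F$ and $\alpha=\frac32L$. Projection from a ruling gives a subsheaf of rank two with $B=L$. Since $B\cdot\alpha=\frac32=\frac d2$, the bundle $\cM$ is not $\alpha$-stable.
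\end{example}

\begin{example}
Theorem 4.5 can fail for a surface with a single singular point. Let $X\subset\PP^4$ be the cone over a smooth curve of type $(a,b)$ on the quadric $x_0x_3=x_1x_2$, where $b>3a>0$. Away from the vertex, one ruling of the quadric gives a pencil $\langle s_0,s_1\rangle$ of curves of degree $a$. We may choose coordinates so that $(s_0:s_1)=(x_0:x_1)$. The relation $s_1x_0-s_0x_1=0$ defines a subsheaf of $\cM$ of rank one. On a general hyperplane section it has degree $-a>-d/4$.
\end{example}

\begin{example}
The condition $N\leq2n$ in theorem 3.4 cannot be relaxed for any variety. Let $X$ be a smooth projective $n$-fold and $L$ a very ample divisor, and put $H=kL$ with $k>2n+1$. Choose independent sections $s_0,s_1$ of $L$ and a nonzero section $f$ of $(k-1)L$. Let $V\subset H^0(\cO_X(H))$ be spanned by $fs_0$, $fs_1$ and $2n$ general sections.

We claim that $V$ embeds $X$ in $\PP^{2n+1}$, that is, that $V$ restricts with rank two to every subscheme $Z$ of length two. The subschemes on which $\langle fs_0,fs_1\rangle$ has rank one form a family of dimension at most $2n-1$. For each of them, failure imposes $2n$ conditions on the general sections. The subschemes on which it has rank zero are supported in a fixed divisor, so they form a family of dimension at most $2n-2$. For each of these, failure imposes $2n-1$ conditions. Thus no $Z$ fails for a general choice, which proves the claim.

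The tensor $fs_0\otimes s_1-fs_1\otimes s_0\in V\otimes H^0(\cO_X(L))$ defines an injection $\cO_X(-L)\to\cM$. For every movable class $\gamma$ we have $L\cdot\gamma>0$, and hence
$$-L\cdot\gamma>-\frac{H\cdot\gamma}{2n+1}.$$
So $T_{\PP^{2n+1}}|_X$ is not semistable with respect to any movable class.
\end{example}

\end{document}
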